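\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\Hone}{\mathrm H^1}
\newcommand{\Homeo}{\mathrm{Homeo}_+(\R)}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title{On positive cones and cocycles:\\ a short proof of the Hucha property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alonso, Antol\'in, Brum and Rivas proved that every group in a family $\mathfrak H$, which includes the non-abelian limit groups, has the Hucha property: none of its positive cones is coarsely connected. We give a short proof. A coarsely connected positive cone imposes an invertible linear system on cocycles, and so forces a first cohomology group to vanish. The Mayer--Vietoris sequence shows that it does not vanish for groups in $\mathfrak H$. The first step applies to every finitely generated left-orderable group with positive first $\ell^2$-Betti number.
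\end{abstract}

\section{Introduction}

A \emph{positive cone} of a group $G$ is a set $P\subseteq G$ with $PP\subseteq P$ and $G=P\sqcup\{1\}\sqcup P^{-1}$. Equivalently, it is the set of elements larger than $1$ in a left-invariant total order. If there is one, $G$ is \emph{left-orderable}.

Give $G$ the word metric of a finite generating set. An \emph{$r$-path} is a finite sequence in $G$ whose consecutive terms are at distance at most $r$. A set \emph{$r$-disconnects} two subsets of $G$ if it meets every $r$-path between them. The next two definitions are due to Alonso, Antol\'in, Brum and Rivas \cite{AABR}.

\begin{defi}
A finitely generated left-orderable group $G$ is \emph{Hucha with respect to} a subgroup $H$ if, for every positive cone $P$ and every $r>0$, the set $P^{-1}$ $r$-disconnects two elements of $P$ and also $r$-disconnects two left cosets of $H$. When $H=\{1\}$, one just says that $G$ is \emph{Hucha}.\footnote{This is the definition in \cite[Section 4.1]{AABR}. The introduction of that paper phrases it with neighbourhoods of $P$, and that version follows. Indeed, if $t^{-1}$ is the largest element of length at most $r$, then the $r$-neighbourhood of $P$ is $Pt$, a left translate of the positive cone $t^{-1}Pt$.}
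\end{defi}

\begin{defi}
The family $\mathfrak H$ consists of the groups obtained from non-abelian free groups of finite rank by finitely many of the following operations:
\begin{enumerate}
\item passing to a non-abelian finitely generated subgroup;
\item forming the free product of two groups already obtained;
\item passing from $L$ to $L*_CA$, where $A$ is finitely generated, torsion-free and abelian, and $C$ is a \emph{cyclic centralizer} of $L$, that is, a cyclic subgroup which is the centralizer of a non-trivial element.
\end{enumerate}
\end{defi}

Our purpose is to give a short proof of their main result \cite[Theorem 1.8]{AABR}. Their argument also gives the Hucha property with respect to cyclic centralizers, which is covered by the statement below.

\begin{thm}\label{thm: main}
Every group in $\mathfrak H$ is Hucha, and indeed Hucha with respect to each of its abelian subgroups. This applies to all non-abelian limit groups and to all non-abelian finitely generated subgroups of free $\Q$-groups.
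\end{thm}

The idea is already visible for the free group $G=\langle a,b\rangle$. Let $\cU(G)\supseteq\C G$ be the ring of affiliated operators (see Section \ref{sec: basics}), and let $c\colon G\to\cU(G)$ be the cocycle with $c(a)=0$ and $c(b)=1$. Suppose that a positive cone $P\ni a$ is connected in the Cayley graph of some generators $x_1,\dots,x_n\in P$. Adding up the increments of $c$ along a positive path from $a$ to $x_i$ gives $c(x_i)=\sum_jN_{ij}c(x_j)$, where the $N_{ij}$ are integer combinations of positive elements. Any such matrix $I-N$ is invertible over $\cU(G)$, so $c=0$, which is absurd. Freeness served only to produce $c$, and the same argument proves the following.

\begin{thm}\label{thm: criterion}
Let $G$ be a finitely generated left-orderable group such that $\Hone(G;\cU(G))\neq0$. Then $G$ is Hucha with respect to each of its abelian subgroups.
\end{thm}

By \cite[Theorem 2.2]{PT}, the hypothesis means that the first $\ell^2$-Betti number of $G$ is positive. We will not need this equivalence, since we check the hypothesis for $\mathfrak H$ directly.

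The only earlier proof of Theorem \ref{thm: main} that we know is the one in \cite{AABR}, which constructs separating sets of negative elements at each stage of the hierarchy. It studies how cones accumulate on the ends of a tree, builds generating sets adapted to the tree, and reroutes positive paths through edge stabilizers. None of these steps is needed here. Our induction does not involve a metric, nor any finite generation, cocompactness or minimality assumption. In exchange we use one textbook fact about $\cU(G)$. We do not reprove the general combination theorem \cite[Theorem 1.6]{AABR}.

The ingredients have well-known sources. It is noted in \cite{AABR} that one corollary of Theorem \ref{thm: main}, the emptiness of the BNS invariant $\Sigma^1$ of a non-abelian limit group, also follows from results of Hillman and of Pichot \cite{Pichot} on $\ell^2$-Betti numbers (see also \cite{HK}). Theorem \ref{thm: criterion} carries that obstruction from characters to left-orders. Turning connectivity into a matrix $I-N$ is modelled on Sikorav's description of $\Sigma^1$ by Novikov homology \cite{Sikorav}. For $1\times1$ matrices, the invertibility of $I-N$ is a theorem of Linnell \cite{Linnell} (see \cite[Theorem 3.3]{DL}), and our proof for matrices is the classical orthogonalization argument of prediction theory \cite{HL,Arveson}. Left-orders and $\ell^2$-methods were also combined by Mineyev \cite{Mineyev}. The use of cocycles to obtain malnormality comes from Peterson and Thom \cite[Theorem 4.1]{PT}.

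Section \ref{sec: basics} lists the standard facts that we use and proves two lemmas on cocycles. Theorem \ref{thm: criterion} is proved in Section \ref{sec: cones}. Section \ref{sec: trees} deals with the amalgams $L*_CA$, and Section \ref{sec: family} deduces Theorem \ref{thm: main}.

\section{Notation and basic facts}\label{sec: basics}

Modules are left modules, and actions on trees have no inversions. The stabilizer of a vertex or edge $x$ is denoted $G_x$. Besides Bass--Serre theory \cite{Serre}, we use the following.

\begin{enumerate}
\item[(F1)] For every countable group $G$ there is a ring $\cU(G)$, the algebra of operators affiliated to the von Neumann algebra of $G$, which contains $\C G$ as a unital subring and has the following property. An $n\times n$ matrix over $\C G$ is invertible over $\cU(G)$ if the left translates of its rows span a dense subspace of $\ell^2(G)^n$. See \cite[Lemma 1.13 and Theorem 8.22]{Lueck}.

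\item[(F2)] If $G$ acts on a tree and $M$ is a $G$-module, the Mayer--Vietoris sequence
\[
\Hone(G;M)\longrightarrow\prod_v\Hone(G_v;M)\longrightarrow\prod_e\Hone(G_e;M)
\]
is exact. Here $v$ and $e$ run over representatives of the orbits of vertices and edges, which may be infinite in number. See \cite{Chiswell} or \cite[II.2.8]{Serre}.

\item[(F3)] Left-orderability is preserved by subgroups, extensions and free products. In particular, free groups are left-orderable. A countable group is left-orderable if and only if it embeds in $\Homeo$. See \cite{GOD}.
\end{enumerate}

A \emph{cocycle} is a map $c\colon G\to M$ with $c(gh)=c(g)+gc(h)$. Its zeros form a subgroup, and $c$ is constant on each left coset of that subgroup. The group $\Hone(G;M)$ consists of the cocycles modulo the \emph{coboundaries} $g\mapsto(1-g)m$, $m\in M$.

\begin{defi}
A $G$-module $M\neq0$ is \emph{admissible} if $1-g$ acts bijectively on $M$ for every $g\neq1$. The group $G$ is \emph{rigid} if $\Hone(G;M)=0$ for some admissible $M$.
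\end{defi}

An admissible module stays admissible when restricted to a subgroup.

\begin{lem}\label{lem: abelian}
Let $M$ be an admissible $G$-module and let $C\leqslant G$ be abelian. Then $\Hone(C;M)=0$. If $g\in G$ satisfies $C\cap gCg^{-1}\neq\{1\}$, then also $\Hone(\langle C,g\rangle;M)=0$.
\end{lem}

\begin{proof}
Observe that a cocycle $c$ which vanishes at $a\neq1$ and at $b=hah^{-1}$ also vanishes at $h$. Indeed, $c(h)=c(ha)=c(bh)=bc(h)$, and $1-b$ is injective.

We may assume that $C$ contains some $a\neq1$. Let $c$ be a cocycle on $C$ or on $\langle C,g\rangle$. Since $1-a$ is surjective, we can subtract a coboundary to get $c(a)=0$. By the observation, $c$ vanishes on $C$. In the second case, applying the observation again gives $c(g)=0$.
\end{proof}

\begin{lem}\label{lem: free}
A rigid group acting on a tree with trivial edge stabilizers is cyclic or fixes a vertex.
\end{lem}

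\begin{proof}
By Bass--Serre theory, the group $G$ is a free product of vertex stabilizers and infinite cyclic groups. So it suffices to rule out $G=G_1*G_2$ with both factors non-trivial. Let $M$ be admissible and $0\neq m\in M$. Cocycles can be prescribed independently on free factors, so there is one which is zero on $G_1$ and equals $g\mapsto(1-g)m$ on $G_2$. If it were the coboundary of $m'$, the first factor would give $m'=0$ and the second $m'=m$. Hence $\Hone(G;M)\neq0$.
\end{proof}

\section{Connectedness of positive cones}\label{sec: cones}

In this section we prove Theorem \ref{thm: criterion}. We write $\Z P$ for the additive span of $P$ in $\Z G$.

\begin{prop}\label{prop: invertible}
Let $P$ be a positive cone of a countable group $G$, and let $N$ be an $n\times n$ matrix with entries in $\Z P$. Then $I-N$ is invertible over $\cU(G)$. In particular, $\cU(G)$ is an admissible $G$-module.
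\end{prop}

\begin{proof}
View $\ell^2(G)^n$ as a space of functions $G\to\C^n$, on which $G$ acts unitarily by $(gw)(h)=w(g^{-1}h)$. Let $e_1,\dots,e_n$ be the rows of $I$ and $b_1,\dots,b_n$ the rows of $I-N$. Let $V$ be the closed span of the $gb_i$ with $g\in G$, and $V_+$ the closed span of those with $g\in P$. Since $V$ is $G$-invariant, by (F1) it is enough to show that every $e_i$ lies in $V$.

Each $b_i$ is supported on $P\cup\{1\}$, so all functions in $V_+$ vanish at $1$. On the other hand, $b_1(1),\dots,b_n(1)$ is the standard basis of $\C^n$. Therefore the orthogonal projections of the $b_i$ to $V_+^\perp$ span an $n$-dimensional subspace $W\subseteq V$. For $g\in P$ we have $gb_i\in V_+$ and $gV_+\subseteq V_+$, so $gW\subseteq V_+$ and thus $gW\perp W$. Because $P\cup P^{-1}=G\setminus\{1\}$, the translates $gW$, $g\in G$, are pairwise orthogonal.

Take an orthonormal basis $w_1,\dots,w_n$ of $W$. The vectors $gw_j$ form an orthonormal family in $V$, and $\langle gw_j,e_i\rangle$ is the $i$-th coordinate of $w_j(g^{-1})$. If $\pi$ is the orthogonal projection to $V$, Bessel's inequality gives
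\[
\sum_{i=1}^n\|\pi e_i\|^2\;\geq\;\sum_{i,j=1}^n\sum_{g\in G}|\langle gw_j,e_i\rangle|^2\;=\;\sum_{j=1}^n\|w_j\|^2\;=\;n.
\]
The $e_i$ are unit vectors, so they all lie in $V$.

Finally, the case $n=1$ shows that $1-g$ and $1-g^{-1}=-g^{-1}(1-g)$ are units of $\cU(G)$ for every $g\in P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
Let $H\leqslant G$ be abelian. The Hucha property with respect to $H$ implies the one with respect to $\{1\}$, so we may assume $H\neq\{1\}$. Take a cocycle $c\colon G\to\cU(G)$ which is not a coboundary. By Proposition \ref{prop: invertible} and Lemma \ref{lem: abelian}, after subtracting a coboundary we may assume that $c$ vanishes on $H$.

Fix a positive cone $P$ and $r>0$. Choose $h\in H\cap P$, put $R=r+|h|$, and let $x_1,\dots,x_n$ be the elements of $P$ of length at most $R$. They generate $G$. We claim that $P^{-1}$ $r$-disconnects $H$ and $x_iH$ for some $i$. This proves the theorem, since these cosets contain the positive elements $h$ and $x_i$.

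Suppose not. Then for each $i$ there is an $r$-path in $P\cup\{1\}$ from $H$ to $x_iH$. Replacing each occurrence of $1$ by $h$ turns it into an $R$-path in $P$ between the same cosets. Two distinct consecutive terms of this path are, in some order, $g$ and $gx_j$ with $g\in P$, and
\[
c(gx_j)-c(g)=g\,c(x_j).
\]
The value of $c$ is $0$ at the start of the path and $c(x_i)$ at its end. Summing along the path, we get
\[
c(x_i)=\sum_{j=1}^nN_{ij}\,c(x_j)\qquad\text{with }N_{ij}\in\Z P.
\]
Thus $I-N$ annihilates the column vector $(c(x_j))_j$. By Proposition \ref{prop: invertible}, this vector is zero. So $c=0$, a contradiction.
\end{proof}

\section{Rigid groups acting on trees}\label{sec: trees}

Throughout this section, $L$ is a countable left-orderable group, $C=\langle z\rangle$ is a cyclic centralizer of $L$, and $A\geqslant C$ is finitely generated, torsion-free and abelian. Let $T$ be the Bass--Serre tree of $L*_CA$. Each edge of $T$ joins an \emph{$L$-vertex} (a coset of $L$) to an \emph{$A$-vertex} (a coset of $A$).

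The first lemma is a special case of a theorem of Bludov and Glass \cite{BG}, and has a quick direct proof.

\begin{lem}\label{lem: orderable}
The group $L*_CA$ is left-orderable.
\end{lem}

\begin{proof}
Embed $L$ in $\Homeo$. On each component of the complement of its fixed set, $z$ is conjugate to the unit translation of $\R$. Transporting all translations by these conjugacies, we get an embedding $\R\to\Homeo$ that sends $1$ to $z$. There is also an embedding $A\to\R$ that sends $z$ to $1$. This yields a homomorphism $L*_CA\to\Homeo$ which is injective on $L$ and on $A$. Its kernel acts freely on $T$, so it is free, and (F3) applies.
\end{proof}

\begin{prop}\label{prop: amalgam}
If all rigid subgroups of $L$ are abelian, then so are all rigid subgroups of $L*_CA$.
\end{prop}

\begin{proof}
Let $g\in L$ satisfy $C\cap gCg^{-1}\neq\{1\}$. By Lemma \ref{lem: abelian} with $M=\cU(L)$, the group $\langle C,g\rangle$ is rigid, and hence abelian. Since $C$ is the centralizer of one of its elements, $g\in C$. So $C$ is malnormal in $L$, which means that
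\begin{equation}\label{eq: malnormal}
\text{no non-trivial element fixes two distinct edges at an $L$-vertex.}
\end{equation}

Now let $G\leqslant L*_CA$ have an admissible module $M$ with $\Hone(G;M)=0$, and consider its action on $T$. The edge stabilizers are abelian, so by Lemma \ref{lem: abelian} both ends of the sequence (F2) vanish. Therefore every $G_v$ is rigid. Being conjugate into $L$ or $A$, every $G_v$ is abelian.

Suppose that an edge $e$ is fixed by some $a\in G\setminus\{1\}$, and let $v$ be its $L$-vertex. Any $g\in G_v$ commutes with $a$, so $a$ also fixes $ge$, and \eqref{eq: malnormal} gives $ge=e$. Thus $G_v=G_e$. By \eqref{eq: malnormal} again, all other edges at $v$ have trivial stabilizer in $G$.

It follows that the edges with $G_e\neq\{1\}$ form disjoint stars centred at $A$-vertices. Collapse each star to its centre. On the resulting tree, $G$ acts with trivial edge stabilizers, and each vertex stabilizer is one of the abelian groups $G_v$. By Lemma \ref{lem: free}, $G$ is abelian.
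\end{proof}

\section{The family $\mathfrak H$}\label{sec: family}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Consider the class of countable left-orderable groups whose rigid subgroups are all abelian. It contains $\Z$ and is closed under subgroups. It is closed under free products, by (F3) and by Lemma \ref{lem: free} applied to the Bass--Serre tree. It is closed under $L\mapsto L*_CA$, by Lemma \ref{lem: orderable} and Proposition \ref{prop: amalgam}. Hence it contains $\mathfrak H$.

Every $G\in\mathfrak H$ is finitely generated and non-abelian. So $G$ is left-orderable and not rigid. Since $\cU(G)$ is admissible, $\Hone(G;\cU(G))\neq0$, and Theorem \ref{thm: criterion} applies.
\end{proof}

\paragraph{Application to limit groups and free $\Q$-groups.}
As in \cite[Section 6]{AABR}, the last sentence of Theorem \ref{thm: main} follows from the classical descriptions of these groups. Each of them embeds in a group built from a free group of finite rank by finitely many steps $L\mapsto L*_CA$, with $C$ a cyclic centralizer. For limit groups one takes $A=C\times\Z^k$, by Kharlampovich and Myasnikov \cite[Theorem 4]{KM}. For finitely generated subgroups of free $\Q$-groups one takes $A$ infinite cyclic, by Baumslag \cite{Baumslag} (see also \cite[Section 8]{MR}). If the initial free group is abelian, so are all the later groups. The non-abelian groups of both kinds therefore belong to $\mathfrak H$.

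\end{document}
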